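\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\R}{\mathcal{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Scattering off a bipartite junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A junction of wires can reflect a particle even though it carries no potential. Tan and Ganesh showed that a tight-binding star graph has the same reflectance, at all momenta, as an on-site potential on a uniform wire. We extend this equivalence to junctions with internal structure. The junction may contain loops, dead ends, unequal hoppings and magnetic flux, as long as it is bipartite. If its reflectance is bounded away from zero, there is a real, momentum-independent on-site potential with exactly the same reflectance at almost every momentum in the band. Every wavepacket is then reflected with the same probability in the two problems. If the junction has points of perfect transmission, the match is exact outside arbitrarily narrow windows around them. The equivalent potential can be arbitrarily weak, but it has infinite range. We show that this cannot be avoided in general. Nor can the bipartite condition be dropped: we derive an inequality obeyed by all decaying potentials and find a triangular three-wire junction that violates it.
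\end{abstract}

\maketitle

\section{Introduction}
A scattering experiment probes an object by measuring how much of a wave comes back. Very different objects can give the same answer. Tan and Ganesh~\cite{TG} found an example in the star graph, where one incoming wire meets $M$ outgoing wires at a single site. With unit hopping, its reflectance at every momentum equals that of a one-site potential of strength $\sqrt M-1/\sqrt M$. The same correspondence had appeared in a study of bound states~\cite{HG}, while the transmittance of the star was known earlier~\cite{PM}. Beyond the star, Ref.~\onlinecite{TG} examined intersecting sheets numerically and found only a momentum-dependent equivalence.

Physical junctions are rarely single sites. They may contain rings and stubs, or branch repeatedly like a Cayley tree. In this article, we ask whether such junctions are also equivalent to potentials. Our key result is that sublattice symmetry is enough. Every bipartite junction whose reflectance stays away from zero has a momentum-independent equivalent potential.

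Several related mappings are known. The recursion method~\cite{HHK} turns any network into a chain, and unitary transformations give networks with identical transport~\cite{SKM}. Both alter the hopping amplitudes. Very general continuum scattering matrices have recently been obtained as long-wavelength limits of networks~\cite{GV}. In the continuum, inverse scattering can be used to design structures with a preset reflectance~\cite{BM}. None of these results supplies an on-site potential on a lattice with fixed hoppings. That problem is much more constrained, as such potentials realize only a sparse subset of the spectral data of general chains~\cite{Hur}. Indeed, we will find a simple junction for which it has no solution.

Our construction combines ideas from several fields. We build the potential from chirped mirrors, as used in optics~\cite{Chirp}. We measure their effect by a hyperbolic distance, as in Ref.~\onlinecite{BP}. We write the potential as a lattice derivative, a device used in Ref.~\onlinecite{DK}. We approach the target from below by nearly orthogonal corrections, in the spirit of Aleksandrov's construction of inner functions~\cite{Alek}. The counterexample rests on Case's sum rules~\cite{Case,KS,SZ}.

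\section{Scattering off an extended potential}
\label{sec.pot}
We consider an infinite wire with unit hopping,
\begin{equation}
(H\psi)_j=-\psi_{j+1}-\psi_{j-1}+V_j\psi_j .
\end{equation}
Throughout, a `potential' is a real sequence with $V_j\to0$ as $|j|\to\infty$. A wave of momentum $k\in(0,\pi)$ has energy $E=-2\cos k$.

\subsection{Reflectance as a distance}
Cutting the bond $(0,1)$ leaves half-wire Hamiltonians $H_\pm$. We define
\begin{equation}
m_+=\langle1|(H_+-E-i0)^{-1}|1\rangle,\qquad
m_-=\langle0|(H_--E-i0)^{-1}|0\rangle .
\end{equation}
Here, $m_+$ equals $\psi_1/\psi_0$ for the solution that is outgoing on the right. The Green's function of the full wire at site $0$ is $G=m_-/(1-m_+m_-)$. As functions of complex energy, $m_\pm$ and $G$ map the upper half-plane into itself. Their boundary values are therefore finite and non-zero for almost every $k$. The reflectance is
\begin{equation}
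\R_V=\left|\frac{1-m_+\overline{m_-}}{1-m_+m_-}\right|^2
=1-\frac{4\im m_+\im m_-}{|1-m_+m_-|^2}.
\label{eq.RV}
\end{equation}
For a finite-range potential, this follows by matching plane waves. Its meaning for long-range potentials is recalled in Sec.~\ref{sec.packet}.

The hyperbolic distance $d$ on the upper half-plane is given by $\tanh[d(w,w')/2]=|w-w'|/|w-\overline{w'}|$. It is preserved by real M\"obius maps of unit determinant, and hence by transfer matrices. Eq.~\ref{eq.RV} becomes
\begin{equation}
\R_V=\tanh^2(d_V/2),\qquad d_V=d\big(m_+,1/\overline{m_-}\big).
\end{equation}

We will also need the following property.

\emph{Weak continuity.} Suppose uniformly bounded potentials converge site by site. Then $f=(m_+-i)/(m_++i)$ converges weakly in $L^2(0,\pi)$. Indeed, $|f|\le1$ and $f$ converges at every energy in the upper half-plane. Its boundary values thus converge when integrated against Poisson kernels, whose span is dense in $L^1$.

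\subsection{Odd potentials}
Our equivalent potentials will have the form
\begin{equation}
V_j=s_j-s_{j-1},\qquad s_{-j}=s_j,\qquad s_0=0.
\label{eq.odd}
\end{equation}
They obey $V_{1-j}=-V_j$, so the map $\psi_j\to(-1)^j\psi_{1-j}$ carries $H_-$ to $-H_+$. Writing $m=m_+$, we obtain $m_-(k)=-\overline{m(\pi-k)}$ and
\begin{equation}
d_V(k)=d\big(m(k),-1/m(\pi-k)\big)=d_V(\pi-k).
\label{eq.dV}
\end{equation}
In terms of $\chi_j=\psi_{j+1}-(\cos k+s_j)\psi_j$, the eigenvalue equation reads
\begin{equation}
\begin{pmatrix}\psi_{j+1}\\ \chi_{j+1}\end{pmatrix}
=\begin{pmatrix}\cos k+s_j&1\\ -\sin^2k-s_j^2&\cos k-s_j\end{pmatrix}
\begin{pmatrix}\psi_j\\ \chi_j\end{pmatrix}.
\label{eq.transfer}
\end{equation}
This matrix has unit determinant and acts isometrically on $x_j=\chi_j/\psi_j$. For the outgoing solution, $m=\cos k+x_0$. Note that $\sin^2k$ appears together with $s_j^2$. This will keep our estimates uniform up to the band edges.

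\section{Scattering off a general junction}
\label{sec.junc}
We take a uniform incoming wire with sites $j\le0$. Its last site is coupled through $-|\phi\rangle\langle0|-|0\rangle\langle\phi|$ to a structure with Hamiltonian $H'$. This structure is any finite cluster with finitely many uniform outgoing wires attached. Eliminating it replaces $\psi_1$ by $w\psi_0$, where $w=\langle\phi|(H'-E-i0)^{-1}|\phi\rangle$. The ansatz $\psi_j=e^{ikj}+Re^{-ikj}$ then gives
\begin{equation}
R=\frac{e^{ik}-w}{w-e^{-ik}},\qquad \R_J=|R|^2 .
\label{eq.RJ}
\end{equation}
The star graph has $w=Me^{ik}$. In general, $R$ is a rational function of $e^{ik}$ with $|R|\le1$, so $\R_J$ is continuous on $[0,\pi]$.

We call the junction \emph{bipartite} if it has no on-site energies and all sites, including those of the wires, fall into two sublattices with hopping only between them. The hoppings in the cluster may be arbitrary complex numbers. All trees are bipartite, as are all structures cut from a square, honeycomb or cubic lattice. Reversing the sign on one sublattice takes $H'$ to $-H'$ and leaves $\phi$ unchanged. Hence $w(\pi-k)=-\overline{w(k)}$, and
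\begin{equation}
\R_J(\pi-k)=\R_J(k).
\label{eq.sym}
\end{equation}

\section{Equivalence between bipartite junctions and potentials}
\label{sec.equiv}
Our main result is that the symmetry of Eq.~\ref{eq.sym} suffices.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\rho:(0,\pi)\to(0,1]$ be continuous except at finitely many points, with $\rho(\pi-k)=\rho(k)$ and $\inf\rho>0$. Then there is a potential with $\R_V(k)=\rho(k)$ for almost every $k\in(0,\pi)$. It can be chosen with $\sup_j|V_j|$ as small as desired.}
\medskip

Taking $\rho=\R_J$, we find that every bipartite junction with no zero of $R$ on $[0,\pi]$ has an exactly equivalent potential. For example, this covers all bipartite junctions that are symmetric under permutations of their $M+1\ge3$ wires. Their scattering matrix has eigenvalues $r_s$ (once) and $r_a$ ($M$ times), both of unit modulus. Hence $|R|=|r_s+Mr_a|/(M+1)\ge(M-1)/(M+1)$, a familiar unitarity bound~\cite{Gratus}.

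If $R$ has isolated zeros, we take $\rho=\max(\R_J,\eta)$ with any small $\eta>0$. The equivalence is then exact outside windows that shrink to the zeros as $\eta\to0$. Inside them, the error is at most $\eta$. (If $R$ vanishes identically, $V=0$ is equivalent.)

The rest of this section proves Theorem 1.

\subsection{Ramps and mirrors}
We assemble $s_j$, for $j\ge0$, from finite segments. Within a segment of length $\ell$, we count sites from its left end and take
\begin{equation}
s_j=\sqrt2A_j\sin\theta_j\quad(0\le j<\ell),\qquad
p_j=\sqrt{\sin^2k+A_j^2}\quad(0\le j\le\ell).
\label{eq.segment}
\end{equation}
If $s_j$ and $s_j^2$ are replaced by their averages over $\theta_j$, Eq.~\ref{eq.transfer} fixes the point $x=ip_j$. This point represents a wave that is locally moving to the right. We define the \emph{mismatch} $\Delta(k)$ of a segment as the distance between $ip_\ell$ and the image of $ip_0$ under its $\ell$ transfer matrices.

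We use two kinds of segments. A \emph{ramp} halves the amplitude:
\begin{equation}
\ell=\lceil A^{-4/3}\rceil,\qquad A_j=A\Big(1-\frac{j}{2\ell}\Big),\qquad \theta_j=j+\frac{j^2}{2\ell}.
\end{equation}
A \emph{mirror} has constant amplitude and sweeps through a closed interval of momenta $I=[\omega_-,\omega_+]$:
\begin{equation}
A_j=A,\qquad \theta_j=2\omega_-j+\epsilon j^2,\qquad \epsilon=A^2/\delta^2,\qquad \ell=\lfloor|I|/\epsilon\rfloor .
\end{equation}
We call $\delta>0$ its strength. We require that $I$ lie in $(0,\pi/2)$ and avoid $\pi/6$, $\pi/4$ and $\pi/3$.

Appendix~\ref{app.mismatch} proves the following estimates, where $K$ and $\delta_0$ are absolute positive constants.
\begin{enumerate}
\item[(i)] For small $A$, a ramp has $\Delta(k)\le KA^{1/3}$ at all $k$.
\item[(ii)] Fix $I$ and $\delta\le\delta_0$, and let $A\to0$. A mirror has $\sup_k\Delta(k)\le K\delta+o(1)$. Outside any neighbourhood of $I\cup(\pi-I)$, its mismatch tends to zero uniformly.
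\item[(iii)] In the same limit, $\liminf\Delta(k)\ge\delta$ at each interior point of $I$.
\end{enumerate}
Thus, ramps are nearly invisible, while a mirror acts only on its own range of momenta.

\subsection{Designs}
A \emph{design} is an infinite sequence of segments, of which only finitely many are mirrors. Each segment starts with the amplitude at which the previous one ends. A design defines a potential through Eq.~\ref{eq.odd}.

Let $p$ be the value in Eq.~\ref{eq.segment} at the start of segment $n$. Let $Y_n(k)$ be the value of $x_0$ that the preceding transfer matrices carry to $ip$. As these are isometries, $d(Y_n,Y_{n+1})$ is the mismatch of segment $n$. By (i), the mismatches of an unbroken sequence of ramps starting from amplitude $A$ add up to $O(A^{1/3})$. Hence $Y_n$ converges, uniformly in hyperbolic distance, to a continuous function $Y(k)$.

We have $m=\cos k+Y$ almost everywhere. To see this, set $s_j=0$ from the start of segment $n$ onwards. The outgoing solution has $x=i\sin k$ there. Its value of $x_0$ lies at distance $\ln(p/\sin k)$ from $Y_n$, and this tends to zero at each $k$. Weak continuity identifies the pointwise limit with $m$. From now on, we use this continuous version of $m$ for a design.

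Let $D(k)=2\operatorname{artanh}\sqrt{\rho(k)}$ be the target distance, which may be infinite. We call a design \emph{admissible} if its margin
\begin{equation}
\mu(k)=\min\{1,\,D(k)-d_V(k)\}
\end{equation}
has a positive infimum. Note that $\mu(\pi-k)=\mu(k)$.

A design made only of ramps is admissible if its initial amplitude $A_0$ is small. In this case, $m(k)$ is within $O(A_0^{1/3})$ of $U(k)=\cos k+i(\sin^2k+A_0^2)^{1/2}$. Further, $-1/U(\pi-k)=U(k)/(1+A_0^2)$. This point lies at distance $O(A_0)$ from $U(k)$, since $\im U\ge A_0$. By Eq.~\ref{eq.dV}, $d_V=O(A_0^{1/3})$ uniformly, whereas $\inf D>0$.

\subsection{One step of the construction}
Take an admissible design. Choose finitely many disjoint closed intervals $J_a\subset(0,\pi/2)$ that avoid the three excluded momenta and the discontinuities of $\rho$. Make them short enough that $\max_{J_a}\mu\le2\min_{J_a}\mu$. Choose a closed interval $I_a$ in the interior of each $J_a$. We can arrange that the $I_a$ cover $(0,\pi/2)$ up to a set of arbitrarily small measure. Set
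\begin{equation}
\delta_a=c\min_{J_a}\mu,\qquad c=\min\{\delta_0,1/(4K)\}.
\end{equation}
Now go to a boundary between two ramps, far beyond all existing mirrors, where the amplitude is $A$. Insert one mirror for each pair $(I_a,\delta_a)$ and then resume the ramps. Let $m'$ belong to the new design. Moving the insertion point outwards sends $A\to0$, with three consequences.

First, the new design is admissible. The ramps beyond the insertion point contribute only $O(A^{1/3})$ in either design. At any $k$, (ii) shows that at most one new mirror contributes more than $o(1)$. Thus $d(m',m)\le\mu/4+o(1)$ uniformly. By Eq.~\ref{eq.dV}, $d_V$ increases by at most $\mu/2+o(1)$.

Second, $m$ moves by a definite fraction of the margin. By (ii), (iii) and the triangle inequality, $\liminf d(m',m)\ge\delta_a\ge c\mu/2$ at each interior point of $I_a$.

Third, $f'\to f$ weakly, since the two potentials agree on an ever longer stretch.

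\subsection{The limiting potential}
We repeat this step to obtain admissible designs $r=1,2,\ldots$. At each stage, we choose the intervals and then the insertion point so that
\begin{align}
d(m_{r+1},m_r)&\ge c\mu_r/4 &&\text{on $(0,\pi/2)$, outside a set of measure $2^{-r}$},\label{eq.gain}\\
|\langle f_{r+1}-f_r,f_n\rangle|&\le2^{-r} &&\text{for all } n\le r.\label{eq.orth}
\end{align}
The inner product is that of $L^2(0,\pi)$. The insertion points move to infinity and their amplitudes tend to zero. The designs therefore converge site by site to a potential $V$, with $|V_j|\le2\sqrt2A_0$.

For $r'>r$, Eq.~\ref{eq.orth} gives $|\langle f_{r'}-f_r,f_r\rangle|\le2^{1-r}$. Hence
\begin{equation}
\|f_{r'}-f_r\|^2=\|f_{r'}\|^2-\|f_r\|^2+O(2^{-r}).
\end{equation}
The norms are bounded. Summing this relation with $r'=r+1$ shows that $\sum_r\|f_{r+1}-f_r\|^2$ is finite and that $\|f_r\|$ converges. The relation then shows that $f_r$ is a Cauchy sequence. By weak continuity, its limit is the function $f$ of $V$.

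Consequently, along a subsequence, both $m_r$ and $m_{r+1}$ converge to $m$ almost everywhere. The denominator in Eq.~\ref{eq.RV} is non-zero almost everywhere, so the reflectances converge as well. Admissibility gives $\R_V\le\rho$.

The exceptional sets in Eq.~\ref{eq.gain} have summable measures. Almost every $k\in(0,\pi/2)$ therefore satisfies that inequality for all large $r$. Suppose that $\R_V(k)<\rho(k)$ at such a point of convergence. Then $\R_V(k)<1$, so $\im m(k)>0$ and $d(m_{r+1},m_r)\to0$ along the subsequence. However, $\mu_r\to\min\{1,D-d_V\}>0$. This contradicts Eq.~\ref{eq.gain}. Thus $\R_V=\rho$ almost everywhere on $(0,\pi/2)$, and by symmetry on $(0,\pi)$. This proves Theorem 1.

\section{Limits of the equivalence}
\label{sec.limits}

\subsection{The potential cannot always have short range}
The ratio $\psi_{j+1}/\psi_j$ evolves by the isometry $y\to2\cos k+V_j-1/y$. This map displaces the point $e^{ik}$ by at most $|V_j|/\sin k$. Any absolutely summable potential therefore obeys
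\begin{equation}
\R_V(k)\le\tanh^2\Big(\frac{\sum_j|V_j|}{2\sin k}\Big).
\end{equation}
Now attach one dangling site to the centre of a star with $M\ge2$. This junction is bipartite, with $w=Me^{ik}+1/(2\cos k)$. Eq.~\ref{eq.RJ} gives $|R|\ge(M-1)/(M+1)$, so it has an equivalent potential. But $\R_J\to1$ as $k\to\pi/2$. Every equivalent potential must then have $\sum_j|V_j|=\infty$.

\subsection{A constraint from bound states}
We define $h=-\ln(1-\R_V)$ and its moments $h_\nu=\frac1\pi\int_0^\pi h(k)\cos\nu k\,dk$.

\medskip\noindent
\textbf{Theorem 2.} \emph{Every potential with integrable $h$ satisfies}
\begin{align}
\sum_jV_j^2&\le2\sinh h_0-2h_2,\label{eq.l2}\\
3|h_1-h_3|&\le(2\sinh h_0-2h_2)^{3/2}+8\sinh^3(h_0/2).\label{eq.ineq}
\end{align}

For a junction that transmits at all, $1-\R_J$ is a non-zero rational function of $e^{ik}$, so $h$ is integrable. Eq.~\ref{eq.l2} shows that its equivalent potentials are square summable. Eq.~\ref{eq.ineq} limits how far a potential can depart from the symmetry of Eq.~\ref{eq.sym}, which would make $h_1=h_3=0$.

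We first take $V$ to have finite range and put $z=e^{ik}$. The transmission coefficient satisfies the Jost--Pais identity $1/T=\det(1+VG_0)$, where $(G_0)_{ij}=z^{|i-j|+1}/(1-z^2)$. Expanding at $z=0$,
\begin{equation}
\ln\frac1T=z\sum_jV_j-\frac{z^2}{2}\sum_jV_j^2+z^3\sum_j\Big(V_j+\frac{V_j^3}{3}\Big)+O(z^4).
\end{equation}
The function $1/T$ is rational and has no poles in the open unit disc. Its zeros there are the bound states, $z=\sigma_ne^{-\kappa_n}$ with $\sigma_n=\pm1$. As $\ln|1/T|=h/2$ on the unit circle, the Poisson--Jensen formula gives
\begin{equation}
\ln\frac1T=\frac{h_0}{2}-\sum_n\kappa_n+\sum_{\nu\ge1}z^\nu\Big[h_\nu-\frac2\nu\sum_n\sigma_n^\nu\sinh\nu\kappa_n\Big].
\end{equation}
Comparing coefficients yields Case's sum rules~\cite{Case,KS} in the form
\begin{equation}
\sum_n\kappa_n=\frac{h_0}{2},\qquad
\sum_jV_j^2=2\sum_n\sinh2\kappa_n-2h_2,\qquad
3(h_3-h_1)=\sum_jV_j^3+8\sum_n\sigma_n\sinh^3\kappa_n .
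\end{equation}
Both $\sinh2\kappa$ and $\sinh^3\kappa$ are superadditive for $\kappa\ge0$. The first rule thus gives $\sum\sinh2\kappa_n\le\sinh h_0$ and $\sum\sinh^3\kappa_n\le\sinh^3(h_0/2)$. With $\sum|V_j|^3\le(\sum V_j^2)^{3/2}$, we obtain Eqs.~\ref{eq.l2} and \ref{eq.ineq}. Appendix~\ref{app.limit} removes the restriction to finite range.

\subsection{A junction with no equivalent potential}
Take a triangle whose corners are the end sites of three wires. The two sides that touch the incoming wire have hopping $\sqrt3/2$, and the third has hopping $1/2$. There are no on-site energies. Only the symmetric combination of the two far corners couples to the incoming wire. We find
\begin{equation}
w=\frac{3/2}{z^{-1}-1/2},\qquad R=\frac{z^2}{2-3z},\qquad
1-\R_J=\frac23\,\frac{|1-z|^2}{|1-2z/3|^2}.
\end{equation}
The reflectance $\R_J=1/(13-12\cos k)$ meets every hypothesis of Theorem 1 except symmetry. An equivalent potential would have $h_0=\ln(3/2)$ and $h_\nu=[1-(2/3)^\nu]/\nu$ for $\nu\ge1$. The left side of Eq.~\ref{eq.ineq} would be $8/27>0.29$. The right side would be $(5/18)^{3/2}+6^{-3/2}<0.22$. No potential reproduces this junction, however strong it is or however slowly it decays.

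\section{Wavepacket scattering}
\label{sec.packet}
A long-range potential can distort the phase of a wave at arbitrarily large distances. Nevertheless, Eq.~\ref{eq.RV} retains its dynamical meaning, by a theorem of Breuer, Ryckman and Simon (Theorem 1.5 of Ref.~\onlinecite{BRS}). Take any chain with bounded hoppings and site energies. Consider an absolutely continuous state that comes in from the left, with energies in the set where both half-chains have $\im m_\pm>0$. Its probability of leaving to the left is the average of the reflectance over its energy distribution.

The theorem also applies to a junction, which the recursion method reduces to such a chain without changing the incoming wire or $w$. A wavepacket with momentum distribution $P(k)$ is therefore reflected with probability
\begin{equation}
\int_0^\pi P(k)\R_J(k)\,dk=\int_0^\pi P(k)\R_V(k)\,dk
\end{equation}
by both a junction and its equivalent potential. This holds however broad $P$ is. In particular, no wavepacket can detect the null set left out in Theorem 1.

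\section{Discussion}
We have extended the junction--potential equivalence from star graphs to all bipartite junctions without perfect transmission. The equivalence is exact, uses one potential for all momenta and covers the entire band. It fails for a triangular junction, and a single dangling site is enough to rule out a short-range potential.

As in Ref.~\onlinecite{TG}, the equivalence concerns reflection probabilities and not phases. The star remains special in having a one-site equivalent that also shares a bound state with it. Our construction does not match bound states. It is an existence proof, and we have made no attempt to keep the lengths of the segments practical.

Two questions remain open. The first is whether points of perfect transmission can be matched exactly. Our method needs a positive margin to absorb the small mismatches of the ramps. The second is to find all non-bipartite junctions that have an equivalent potential. Eq.~\ref{eq.ineq} is a necessary condition, and higher sum rules may supply others.

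\appendix

\section{Mismatch of a segment}
\label{app.mismatch}

\subsection{Reduction to oscillatory sums}
Define $U_j=\cos k+ip_j$ and $B_j=A_j^2/(2p_j)$. Then $|U_j|^2=1+A_j^2$ and $B_j\le A_j/2$ for every $k$. In terms of $a_\pm=\psi\mp i\chi/p_j$, Eq.~\ref{eq.transfer} becomes
\begin{equation}
\begin{pmatrix}a_+\\a_-\end{pmatrix}\to
\begin{pmatrix}u_j&v_j\\ \bar v_j&\bar u_j\end{pmatrix}
\begin{pmatrix}a_+\\a_-\end{pmatrix},\qquad
u_j=U_j-iB_j\cos2\theta_j,\quad v_j=s_j-iB_j\cos2\theta_j ,
\end{equation}
with $|u_j|^2-|v_j|^2=1$. The replacement $(k,s)\to(\pi-k,-s)$ sends $(u,v)\to(-\bar u,-\bar v)$ and preserves the mismatch. No estimate below depends on the overall sign of $s$. We may therefore assume $k\le\pi/2$.

The ratio $\zeta=a_-/a_+$ maps the upper half-plane of $x$ isometrically onto the unit disc with metric $2|d\zeta|/(1-|\zeta|^2)$. It sends $ip_j$ to $0$. Put $\Phi_j=\sum_{n<j}\arg u_n$ and $\xi=\bar\zeta e^{-2i\Phi_j}$. Each site then acts as
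\begin{equation}
\xi\to\frac{\xi+\gamma}{1+\bar\gamma\xi},\qquad \gamma=\gamma_j=\frac{v_j}{u_j}e^{-2i\Phi_j},\qquad|\gamma_j|\le2A .
\label{eq.kick}
\end{equation}
In a ramp, we must next change $p_j$ to $p_{j+1}$. This is a further map of the same form, with
\begin{equation}
\gamma=\tau_je^{-2i\Phi_{j+1}},\qquad\tau_j=\frac{p_{j+1}-p_j}{p_{j+1}+p_j}.
\end{equation}
We start from $\xi=0$. The mismatch is the distance of the final point from $0$.

For any finite sequence of such maps, let $S$ be the sum of all the $\gamma_j$. Choose a splitting index $j_*$. Define $\Gamma_j=\sum_{n<j}\gamma_n$ for the steps before $j_*$, and $\Gamma_j=-\sum_{n\ge j}\gamma_n$ for the remaining steps. The two values at $j_*$ differ by $S$. If all $|\Gamma_j|\le1/4$, then
\begin{equation}
2|S|-\mathcal E\le\Delta\le3|S|+\mathcal E,\qquad
\mathcal E=C\sum_j|\gamma_j||\Gamma_j||\Gamma_{j+1}| .
\label{eq.born}
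\end{equation}
Here and below, $C$ denotes an absolute constant. To prove this, note that step $j$ sends $\Gamma_j$ to $\Gamma_{j+1}/(1+\bar\gamma_j\Gamma_j)$. This is within distance $C|\gamma_j\Gamma_j\Gamma_{j+1}|$ of $\Gamma_{j+1}$. As all steps are isometries, these errors at most add. The sequence $\Gamma$ begins and ends at $0$, and its jump at $j_*$ has hyperbolic length between $2|S|$ and $3|S|$.

We use three standard estimates~\cite{GK} for partial sums of $e^{i\varphi_j}$ with at most $\ell$ terms.
\begin{enumerate}
\item[(a)] If the increments of $\varphi$ are monotone and lie in an interval at distance $\lambda$ from $2\pi\mathbb Z$, the sums are $O(1/\lambda)$.
\item[(b)] If the second differences have one sign and are comparable to $1/\ell$, the sums are $O(\sqrt\ell)$.
\item[(c)] If $\varphi$ is smooth, with $\varphi'$ monotone and $|\varphi'|\le3\pi/2$, each sum equals the corresponding integral up to $O(1)$.
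\end{enumerate}
By summation by parts, inserting weights multiplies the bounds (a) and (b) by the maximum modulus plus the total variation of the weights. All estimates below are uniform in $k$.

\subsection{Ramps}
Let $q_j=\arg U_j$ and $Q_j=\sum_{n<j}q_n$. The quantities $U_j$, $q_j$ and $B_j$ are Lipschitz functions of $A_j$, uniformly in $k$. We have
\begin{equation}
\arg u_j=q_j-B_j\operatorname{Re}(1/U_j)\cos2\theta_j+O(A^2).
\end{equation}
The increments of $2\theta_j$ lie in $[2,4]$. By (a), $\Phi_j-Q_j=O(A+\ell A^2)=O(A^{2/3})$. The moduli of all the $\gamma$, of both types, add up to $O(\ell A)=O(A^{-1/3})$. Replacing $\Phi$ by $Q$ and $u$ by $U$ thus changes any partial sum by $O(A^{1/3})$.

The terms $(v_j/U_j)e^{-2iQ_j}$ contain the phases $\nu\theta_j-2Q_j$ with $\nu=\pm1,\pm2$. Their second differences are $\nu/\ell+O(A/\ell)$. Their weights have size and variation $O(A)$. By (b), the partial sums are $O(A\sqrt\ell)=O(A^{1/3})$.

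For the second type of term, we write
\begin{equation}
\tau_je^{-2iQ_{j+1}}=\frac{i\tau_j\bar U_j}{2p_j}\big(e^{-2iQ_{j+1}}-e^{-2iQ_j}\big).
\end{equation}
We have $p_j\ge A/2$, and the first and second differences of $\ln p_j$ are $O(1/\ell)$ and $O(1/\ell^2)$. The prefactor therefore has size and variation $O(1/(\ell A))=O(A^{1/3})$. Summation by parts gives the same bound for the partial sums.

We take $j_*$ at the end of the segment. Then $S$ and all $\Gamma_j$ are $O(A^{1/3})$, and $\mathcal E=O(A^{-1/3}A^{2/3})$. Eq.~\ref{eq.born} proves (i).

\subsection{Mirrors}
Here, $U$ and $B$ are constant, $\tau_j=0$ and $\ell=O(A^{-2})$. The constants in $O(\cdot)$ may now depend on $I$ and $\delta$, while $C$ remains absolute. The increments of $\theta_j$ are $2\omega_j$, with $\omega_j\in I$.

Expanding to third order in $B$ gives
\begin{equation}
\arg u_j=q+\sum_{\nu=1}^3\lambda_\nu\cos2\nu\theta_j+O(A^4),\qquad
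\lambda_\nu=O(A^\nu),\quad q=\arg U+O(A^2).
\end{equation}
In particular, $q=k+O(A)$, and $q\ge A/2$ for small $A$. Our condition on $I$ keeps $4\nu\omega_j$ away from $2\pi\mathbb Z$ for $\nu=1,2,3$. By (a), the terms $\nu=2,3$ contribute $O(A^2)$ to $\Phi_j$.

For $\nu=1$, write $e^{2i\theta_j}=g_j(e^{2i\theta_{j+1}}-e^{2i\theta_j})$ with $g_j=1/(e^{4i\omega_j}-1)$. The differences $g_{j+1}-g_j$ have size and total variation $O(\epsilon)$. Summing by parts and using (a), we obtain
\begin{equation}
\Phi_j=qj+\Phi_*+\lambda_1\operatorname{Re}(g_je^{2i\theta_j})+O(A^2),
\end{equation}
with $\Phi_*$ a real constant. Substituting in Eq.~\ref{eq.kick},
\begin{equation}
e^{2i\Phi_*}\gamma_j=e^{-2iqj}\Big[\frac{\sqrt2A\sin\theta_j-iB\cos2\theta_j}{U}
+A^2\sum_{|\nu|\le4}F_{\nu,j}e^{i\nu\theta_j}\Big]+O(A^3).
\end{equation}
The coefficients $F_{\nu,j}$ have size and total variation $O(1)$. All terms but one have partial sums of order $A$:
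\begin{itemize}
\item The remainder contributes $O(\ell A^3)=O(A)$.
\item The terms $F_\nu$ with $\nu\ne0$ contribute $O(A^2\sqrt\ell)$ by (b). The term $F_0$ contributes $O(A^2/q)$ by (a).
\item The term in $B$ has phase increments $\pm4\omega_j-2q$. When $k$ is below a small constant set by $I$, these stay away from $2\pi\mathbb Z$, and (a) gives $O(B)$. For larger $k$, we have $B=O(A^2)$ and use (b).
\item The part $e^{-i\theta_j}$ of the sine has increments $-2(\omega_j+q)$. These stay away from $2\pi\mathbb Z$, so (a) applies.
\end{itemize}
Up to a constant phase, the surviving term is
\begin{equation}
\frac{A}{\sqrt2|U|}\,e^{i\epsilon(j-j_0)^2},\qquad j_0=\frac{q-\omega_-}{\epsilon}.
\end{equation}
By (c), its partial sums equal Fresnel integrals up to $O(A)$. Let $j_*$ be the integer in $[0,\ell]$ nearest to $j_0$. Since $A/\sqrt\epsilon=\delta$, the usual bound on the tail of a Fresnel integral gives
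\begin{equation}
|\Gamma_j|\le\frac{C\delta}{1+\sqrt\epsilon\,|j-j_0|}+O(A).
\end{equation}
For small $\delta_0$ and $A$, Eq.~\ref{eq.born} applies, with $|S|\le C\delta+O(A)$ and $\mathcal E\le C\delta^3+O(A)$. If $k$ stays a fixed distance from $I$, then $|j-j_0|$ is at least of order $1/\epsilon$. In that case, $\Gamma_j$, $S$ and $\mathcal E$ are all $O(A)$. This proves (ii).

If $k$ is interior to $I$, the Fresnel integral becomes complete as $A\to0$, and $|S|\to\delta\sqrt{\pi/2}$. Hence $\liminf\Delta\ge\sqrt{2\pi}\,\delta-C\delta^3\ge\delta$ when $\delta_0$ is small. This proves (iii).

\section{Sum rules for potentials of infinite range}
\label{app.limit}
Let $V$ have integrable $h$, and let $V^N$ be its restriction to $|j|\le N$. We show that each moment $h_\nu(V^N)$ converges to $h_\nu(V)$. Theorem 2 then follows from the finite-range case. By Eq.~\ref{eq.RV},
\begin{equation}
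h=L_++L_-+2\ln|m_-|-2\ln|G|-2\ln(2\sin k),\qquad L_\pm=\ln\frac{\sin k}{\im m_\pm}.
\end{equation}

Choose $\Lambda$ so that all spectra lie inside $(-\Lambda,\Lambda)$. Each of $m_-$ and $G$ has the exponential representation
\begin{equation}
\frac1{\Lambda-E}\exp\int_{-\Lambda}^{\Lambda}\frac{\beta(\lambda)\,d\lambda}{\lambda-E},\qquad0\le\beta\le1 .
\end{equation}
Convergence at complex energies implies weak convergence of $\beta$. As the Hilbert transform is bounded on $L^3$, $\ln|m_-|$ and $\ln|G|$ converge weakly in $L^3([-2,2],dE)$. Since $dk/dE\in L^{3/2}$, their moments are finite and converge.

The negative parts of $L_\pm$ are always integrable, so integrability of $h$ implies that of $L_\pm$. We now use Theorem 1 of Simon and Zlato\v s~\cite{SZ}. For a half-wire with unit hopping, a decaying potential and integrable $L$, it states that
\begin{equation}
\frac1{2\pi}\int_0^\pi L\,dk=\sum_n\kappa_n<\infty,
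\end{equation}
where the eigenvalues outside the band are $\pm2\cosh\kappa_n$.

On each side of the band, list the $\kappa_n$ in decreasing order, padded with zeros. Norm convergence gives $\kappa_n(V^N)\to\kappa_n(V)$. Cutting one bond splits the truncated half-wire into a free half-wire and a finite block of the original one. This bond has one positive and one negative eigenvalue. The min--max principle therefore gives $\kappa_{n+1}(V^N)\le\kappa_n(V)$. By dominated convergence, $\int L\,dk$ converges as $N\to\infty$.

Finally, each of the two integrals $\int(1\pm\cos\nu k)L\,dk$ is a relative entropy, up to a constant. It is thus lower semicontinuous under weak convergence of the spectral measure~\cite{KS}. As their sum converges, each must converge. All moments of $L_\pm$ therefore converge, which completes the proof.

\end{document}
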